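\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hh}{\widehat{h}}

\begin{document}

\title[The number of solutions of $x^m=1$]{Asymptotics of the number of solutions of $x^m=1$ in finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fulman, Guralnick and Stanton found the large rank asymptotics of the number of involutions in finite classical groups. We solve the corresponding problem for the equation $x^m=1$, for every $m$ and in every characteristic. The limits are coefficients of explicit quotients of theta functions. The error term is uniform in $m$, the rank and the field, and for general linear groups both the rate of convergence and the range of validity are essentially best possible. We also obtain the limits for the simple classical groups and their covers, including the spin groups. A key step expresses the number of unipotent elements of bounded order in a symplectic or orthogonal group by Andrews--Gordon sums.
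\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $i_m(G)$ be the number of $x\in G$ with $x^m=1$. Prompted by a question of Robinson about $GL(n,2)$, Fulman, Guralnick and Stanton \cite{FGS} studied $i_2(G)$ for the general linear, unitary, symplectic and orthogonal groups over a fixed field of size $q$. They showed that as the rank grows, $i_2(G)$ divided by a suitable power of $q$ tends to an infinite product, which may depend on the parity of the rank. Taylor and Vinroot \cite{TV} extended this to the groups $SO$ and $\Omega$.

For larger $m$ there are exact formulas in the form of sums over partitions, due to Hodges \cite{H} for $GL$ and to Panja \cite{P} for classical groups of odd characteristic. Upper and lower bounds appear in \cite{B}, \cite{LS1} and \cite{LS2}, where the last paper uses these numbers to count representations of Fuchsian groups. When the field contains $m$ distinct $m$th roots of unity, $i_m(GL(n,q))$ is a polynomial in $q$, whose leading term is given by Bate and Gullon \cite{BG}. We know of no earlier determination of the large rank limit for general $m$.

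To state our results, let $q$ be a power of the prime $p$ and write $m=em'$, where $e$ is a power of $p$ and $p\nmid m'$. Let $G$ be one of
\[ GL(n,q),\quad U(n,q),\quad Sp(2n,q),\quad O^{\pm}(2n,q),\quad O(2n+1,q)\ \ (q \text{ odd}). \]
Let $D$ be the dimension of the natural module and $d$ the dimension of the corresponding algebraic group. Put $\kappa=1$ for $GL$ and $U$, and $\kappa=1/2$ for $Sp$ and $O$. Finally put
\[ E=\Big(1-\frac1m\Big)d+\frac{\sigma D}{2m},\qquad
\sigma=\begin{cases} 0 & \text{for $GL$ and $U$, or if $m$ is odd,}\\
-1 & \text{for $Sp$, if $m$ is even and $q$ is odd,}\\
1 & \text{otherwise.}\end{cases} \]

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $m$, $n$ and $q$ for which
\begin{equation}\label{eta}
\eta=(mq)^C\,q^{\kappa(m'/2-D/m)}
\end{equation}
is at most $1$, one has
\[ i_m(G)=L\,q^{E}\,(1+O(\eta)). \]
The implied constant is absolute. The number $L>0$ is given explicitly in Theorems \ref{GLmain}, \ref{Spmain} and \ref{Omain}, and depends only on the family of groups, on $m$ and $q$, and on $n$ modulo $m$.
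\end{theorem}

For fixed $m$ and $q$ the relative error is $O(q^{-n/m})$, and for $GL$ this is its exact order. The theorem also lets $m$ grow. It gives an asymptotic formula once $D/m-m'/2$ is large compared with $\log m$, and we show that the formula can fail for $GL$ with $D/m-m'/2>-2$. The case $m=2$ gives the limits in \cite{FGS}.

Our second result covers the quasisimple classical groups. For even $q$ we take $Spin^{\pm}(2n,q)$ to be $\Omega^{\pm}(2n,q)$.

\begin{theorem}\label{simple}
Fix $m$ and $q$. Let $H$ be the quotient of $SL(n,q)$, $SU(n,q)$, $Sp(2n,q)$, $Spin^{\pm}(2n,q)$ or $Spin(2n+1,q)$ ($q$ odd) by a central subgroup $Z$. Fix $|Z|$, and in the spin case fix whether $Z$ contains the kernel of the map to $\Omega$. Then as $n\to\infty$ in a residue class modulo $2m(q^2-1)$,
\[ i_m(H)=q^{E}\big(L'+O(q^{-n/m})\big) \]
for an explicit constant $L'>0$. The one exception is $PSp(2n,q)$ with $q$ odd and $m$ even, where $E$ must be replaced by $E+2n/m$ for the residue classes described in Theorem \ref{PSp}.
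\end{theorem}

The spin groups were suggested as a problem in \cite{FGS}. As an example, if $q$ is odd and $D\equiv r \pmod 8$ with $|r|\le 4$, we find that
\begin{equation}\label{spin2}
\lim_{D\to\infty}\frac{i_2(Spin(D,q))}{q^{(D^2-r^2)/4}}
=\prod_{i\ge1}\frac{(1+q^{16+4r-32i})(1+q^{16-4r-32i})(1-q^{-32i})}{1-q^{-2i}}.
\end{equation}

The method of \cite{FGS} is to factor a generating function and examine its poles. We proceed differently. We write $i_m(G)/|G|$ in terms of Andrews--Gordon sums, and show that little is lost by letting the summation variables run over all integers. The resulting two-sided sums are exactly periodic, up to a power of $q$, and they are characters of $\widehat{\mathfrak{sl}}_2$ of level $e$. For $GL$, the link with Andrews--Gordon sums is due to Fulman \cite{F1}. For the other groups it rests on identities such as the following. In any characteristic and for any $e\geq 1$, the proportion of $x\in Sp(2n,q)$ with $(x-1)^e=0$ is
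\[ q^n\sum_{\substack{N_1\ge\dots\ge N_e\ge N_{e+1}=0\\ N_1+\dots+N_e=n}}
\frac{q^{-2(N_1^2+\dots+N_e^2+N_{\lfloor e/2\rfloor+1}+\dots+N_e)}}{\prod_{j=1}^e (q^{-2};q^{-2})_{N_j-N_{j+1}}}. \]
For $e=2$ this is equivalent to the even characteristic symplectic identity of \cite{FGS}. We have not found the general case in the literature, although related sums over partitions with bounded parts occur in \cite{RW}.

The plan of the paper is as follows. Section \ref{Identities} proves the identities, and Section \ref{Estimates} compares one-sided and two-sided sums. Sections \ref{GL}, \ref{Sp} and \ref{O} apply these results to the linear and unitary, the symplectic, and the orthogonal groups. Each of these three sections ends with the corresponding case of Theorem \ref{simple}.

We end the introduction with what is left open. We do not know whether the power of $m$ in \eqref{eta} is needed. We prove sharpness only for $GL$, and we have not made Theorem \ref{simple} uniform in $m$ and $q$.

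\section{Identities}\label{Identities}

This section introduces the sums that occur in our formulas and proves the identities we need. Here $e$ may be any positive integer.

We write $Q=1/q$, $(A;w)_k=\prod_{i=0}^{k-1}(1-Aw^i)$ and $(w)_k=(w;w)_k$. Let $w$ be real with $0<|w|<1$, and let $0\le\ell\le e$. For a vector of integers $N_1\ge\dots\ge N_e$, put $|N|=N_1+\dots+N_e$ and
\[ \omega(N)=\frac{|w|^{N_1^2+\dots+N_e^2+N_{e-\ell+1}+\dots+N_e}}{(w)_{N_1-N_2}\cdots(w)_{N_{e-1}-N_e}}. \]
For $b\in\Z$, define the one-sided and two-sided sums
\[ g_{e,\ell}(b;w)=\sum_{|N|=b,\ N_e\ge0}\frac{\omega(N)}{(w)_{N_e}},\qquad
\gamma_{e,\ell}(b;w)=\sum_{|N|=b}\frac{\omega(N)}{(w)_\infty}, \]
and put $\chi_{e,\ell}(z;w)=\sum_{b\in\Z}\gamma_{e,\ell}(b;w)z^b$. Negative $w$ will occur only with $\ell=0$. We abbreviate
\[ h_\ell(b)=q^b\,g_{e,\ell}(b;Q^2),\qquad \hh_\ell(b)=q^b\,\gamma_{e,\ell}(b;Q^2). \]

Proposition \ref{theta} puts our limits in closed form. It is a known formula for the level $e$ characters of $\widehat{\mathfrak{sl}}_2$ (see \cite{LP}, \cite{SF}), and we include a short derivation.

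\begin{prop}\label{theta}
For $0<w<1$,
\[ \chi_{e,\ell}(z;w)=\frac{\sum_{\rho\in\Z}w^{(e+2)\rho^2+(\ell+1)\rho}\big(z^{(e+2)\rho}-z^{-(e+2)\rho-\ell-1}\big)}{(w)_\infty(zw;w)_\infty(1/z;w)_\infty}. \]
For $-1<w<0$ and $\ell=0$, the same holds with $z$ replaced by $-z$ on the right.
\end{prop}

\begin{proof}
For $w>0$, Andrews' identity (\cite{A}, Chapter 7) states that
\[ \sum_{b\ge0}g_{e,\ell}(b;w)x^b=\sum_{r\ge0}\frac{(-1)^rx^{(e+1)r}w^{(e+1)r^2+\ell r+\binom{r+1}{2}}\big(1-(xw^{2r+1})^{e+1-\ell}\big)}{(w)_r\,(xw^{r+1};w)_\infty}. \]
Take $z$ not a power of $w$, set $x=zw^{-2t}$, multiply by $z^{-et}w^{et^2-\ell t}$, and let the integer $t$ tend to infinity. After replacing each $N_j$ by $N_j+t$, the left side tends to $\chi_{e,\ell}(z;w)$. On the right, the term with $r=t+\rho$ equals
\[ \frac{z^{(e+2)\rho}w^{(e+2)\rho^2+(\ell+1)\rho}\big(1-(zw^{2\rho+1})^{e+1-\ell}\big)\,(w^{t-\rho}/z;w)_\infty}{(w)_{t+\rho}\,(zw;w)_\infty(1/z;w)_\infty}. \]
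The last factor of the numerator tends to $1$. It is at most $c^{|\rho|+1}w^{-\rho^2/2}$ in absolute value, with $c$ independent of $t$, so dominated convergence applies. Now replace $\rho$ by $-\rho-1$ in the terms carrying a minus sign. The statement for $w<0$ follows by analytic continuation, since then $|w|^{\sum N_j^2}=(-1)^{|N|}w^{\sum N_j^2}$.
\end{proof}

For a partition $\lambda$, let $\lambda'$ be its conjugate, $m_i$ the multiplicity of the part $i$, and $o(\lambda)$ the number of odd parts. Put
\[ A(\lambda)=\frac{Q^{(\sum_j(\lambda_j')^2+o(\lambda))/2}}{\prod_i(Q^2)_{\lfloor m_i/2\rfloor}},\qquad
B(\lambda)=\frac{Q^{(\sum_j(\lambda_j')^2-o(\lambda))/2}}{\prod_i(Q^2)_{\lfloor m_i/2\rfloor}}, \]
except that $A(\lambda)=0$ if some odd part has odd multiplicity, and $B(\lambda)=0$ if some even part has odd multiplicity.

Part 1 of the next theorem is needed for symplectic groups, and parts 2 and 3 for orthogonal groups.

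\begin{theorem}\label{sums}
In the following sums, $\lambda$ runs over partitions with all parts at most $e$.
\begin{enumerate}
\item For every $e$, $\ \sum_{|\lambda|=2b}A(\lambda)=h_{\lceil e/2\rceil}(b)$.
\item For odd $e$,
\[ \sum_{|\lambda|=2b}B(\lambda)=h_{(e-1)/2}(b),\qquad \sum_{|\lambda|=2b+1}B(\lambda)=h_{(e+1)/2}(b). \]
\item For even $e$,
\[ \sum_{\substack{|\lambda|=2b\\ \lambda_1'\text{ even}}}q^{\lambda_1'}A(\lambda)=h_{e/2-1}(b),\qquad
\sum_{\substack{|\lambda|=2b\\ \lambda_1'\text{ odd}}}q^{\lambda_1'}A(\lambda)=h_{e/2+1}(b-1). \]
\end{enumerate}
\end{theorem}

We prove this by a variant of the Bailey lattice \cite{AAB} with half-integer steps. As in \cite{F2}, we regard Bailey's lemma as the diagonalization of an operator.

Let $w=Q^2$, let $v$ be an indeterminate, and put $\alpha=v^{1/2}w^{1/4}$. Consider functions $f:\frac12\Z\to\mathbb{R}[[v^{1/2}]]$ that vanish at negative arguments. Define
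\[ Xf(y)=w^yf(y),\qquad Sf(y)=f(y-\tfrac12),\qquad Tf(y)=\sum_{y-k\in\Z_{\ge0}}\frac{v^kw^{k^2}}{(w)_{y-k}}f(k), \]
and put $U=TX$ and $W=(1+S)UT$. Directly from the definitions, $XT=(1-S^2)TX$, $TS=\alpha STX$ and $XS=w^{1/2}SX$. Hence
\begin{equation}\label{rel}
XU=(1-S^2)UX,\qquad US=\alpha w^{1/2}SUX.
\end{equation}
Let $\Lambda_0f$ and $\Lambda_1f$ be the coefficientwise limits of $(w)_\infty f(y)$ as $y\to\infty$ through $\Z$ and through $\frac12+\Z$ respectively. Thus $\Lambda_iTf=\sum_{k\in i/2+\Z}v^kw^{k^2}f(k)$, and $\Lambda_iS=\Lambda_{1-i}$.

\begin{lemma}\label{lattice}
If $f$ is supported on the integers and $j,k\ge0$ are not both zero, then
\begin{align*}
\Lambda_0T^jW^k(1+S)f&=\Lambda_0T^{j+k}U^kf,\\
\Lambda_1T^jW^k(1+S)f&=\alpha^j\Lambda_0T^kU^{j+k}f.
\end{align*}
\end{lemma}

\begin{proof}
For $r\in\frac12\Z_{\ge0}$, define functions supported on $r+\Z_{\ge0}$ by
\[ f_r(y)=\frac{(vw^{y+r+1};w)_\infty}{(w)_{y-r}},\qquad \phi_r(y)=\frac{(vw^{y+r+2};w)_\infty}{(w)_{y-r}}. \]
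Put $t_r=v^rw^{r^2}$ and $\tau_r=w^rt_r$. The limiting $q$-Chu--Vandermonde sum
\[ \sum_{i=0}^{k}\frac{x^iw^{i^2}}{(w)_{k-i}(w)_i(xw;w)_i}=\frac{1}{(w)_k(xw;w)_k}, \]
with $x=vw^{2r}$ and $x=vw^{2r+1}$, gives $Tf_r=t_rf_r$ and $U\phi_r=\tau_r\phi_r$. With $c=vw^{2r+1}$, one checks that
\begin{equation}\label{contig}
S\phi_r=f_{r+1/2},\qquad f_r=\phi_r-vw^{r+1}X\phi_r,\qquad (1-c)\phi_r=f_r-cf_{r+1}.
\end{equation}

We claim that $f_r+f_{r+1/2}$ is an eigenvector of $W$ with eigenvalue $t_r\tau_r$. Since $t_{r+1/2}=\alpha\tau_r$, we have $T(f_r+f_{r+1/2})=t_r(f_r+\alpha w^rS\phi_r)$. By \eqref{rel}, \eqref{contig} and $\alpha^2w^{1/2}=vw$,
\[ U(f_r+\alpha w^rS\phi_r)=U\phi_r-vw^{r+1}(1-S)UX\phi_r. \]
Applying $1+S$ and using \eqref{rel} again gives
\[ (1+S)U\phi_r-vw^{r+1}XU\phi_r=\tau_r(f_r+f_{r+1/2}), \]
which proves the claim.

Now let $r$ be an integer. By \eqref{contig},
\[ (1-c)(1+S)\phi_r=(f_r+f_{r+1/2})-c(f_{r+1/2}+f_{r+1}). \]
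The two eigenvalues here are $\tau_rt_r$ and $t_{r+1/2}\tau_{r+1/2}=\tau_rt_{r+1}$. Therefore
\[ T^jW^k(1+S)\phi_r=\frac{\tau_r^k}{1-c}\Big[t_r^{j+k}f_r-c\,t_{r+1}^{j+k}f_{r+1}+(\alpha\tau_r)^j\big(t_r^k-c\,t_{r+1}^k\big)f_{r+1/2}\Big]. \]
On the other hand, $T^iU^{i'}\phi_r=\tau_r^{i'}(t_r^if_r-c\,t_{r+1}^if_{r+1})/(1-c)$ for all $i,i'\ge 0$. Each function $(w)_\infty f_s$ tends to $1$ along its support, so the lemma holds for $f=\phi_r$.

Finally, both sides of each identity are linear in $f$, and are divisible by $v^r$ if $f$ vanishes below $r$. Since each $\phi_r(r)$ is invertible, for any $r$ the function $f$ agrees below $r$ with a linear combination of $\phi_0,\dots,\phi_{r-1}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}]
Put $u=\alpha^2=v/q$, and let $\psi(y)=1/(w)_y$, supported on $\Z_{\ge0}$. Then
\[ \Lambda_0T^{e-\ell}U^\ell\psi=\sum_bg_{e,\ell}(b;w)v^b=\sum_bh_\ell(b)u^b. \]
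Set $y_j=\lambda_j'/2$, so that $y_{e+1}=0$. As $o(\lambda)=\lambda_1'-\lambda_2'+\cdots$, we have
\[ u^{|\lambda|/2}A(\lambda)=\prod_{j=1}^e\frac{v^{y_j}w^{y_j^2+\theta_jy_j}}{(w)_{\lfloor y_j-y_{j+1}\rfloor}}, \]
where $\theta_j$ is $1$ for odd $j$ and $0$ for even $j$, and $y_j-y_{j+1}$ must be an integer when $\theta_j=1$. The same formula gives $u^{|\lambda|/2}B(\lambda)$ if odd and even are interchanged.

Sum over $y_e,y_{e-1},\dots,y_1$ in turn. We start from $\psi$ if $\theta_e=1$, and from $(1+S)\psi$ if $\theta_e=0$. For $j>1$, the sum over $y_j$ applies $T$ if $\theta_j=0$, and $(1+S)U$ if $\theta_j=1$. The sum over $y_1\in i/2+\Z$ applies $\Lambda_iT$ if $\theta_1=0$, and $\Lambda_iU$ if $\theta_1=1$.

In part 1, since $(\Lambda_0+\Lambda_1)U=\Lambda_0(1+S)U$, the generating function is $\Lambda_0W^k(1+S)\psi$ for $e=2k$, and $\Lambda_0W^k(1+S)U\psi$ for $e=2k+1$. By Lemma \ref{lattice} these equal $\Lambda_0T^kU^k\psi$ and $\Lambda_0T^kU^{k+1}\psi$; the case $e=1$ is immediate.

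In part 2, let $e=2k+1$, and note that $|\lambda|\equiv\lambda_1'\pmod2$ when $B(\lambda)\ne0$. The two generating functions are $\Lambda_iTW^k(1+S)\psi$ for $i=0,1$. They equal $\Lambda_0T^{k+1}U^k\psi$ and $u^{1/2}\Lambda_0T^kU^{k+1}\psi$.

In part 3, let $e=2k+2$. The factor $q^{\lambda_1'}=w^{-y_1}$ changes the last $U$ into $T$. So the generating functions are $\Lambda_iT^2W^k(1+S)\psi$, which equal $\Lambda_0T^{k+2}U^k\psi$ and $u\Lambda_0T^kU^{k+2}\psi$.
\end{proof}

\section{Estimates}\label{Estimates}

This section bounds the effect of replacing one-sided sums by two-sided sums. From now on $m=em'$ as in the introduction. We begin with a single sum.

\begin{lemma}\label{local}
Let $0<|w|\le Q$, and write $g(b)=g_{e,\ell}(b;w)$ and $\gamma(b)=\gamma_{e,\ell}(b;w)$.
\begin{enumerate}
\item The number $|w|^{-(b^2+\ell b)/e}\gamma(b)$ is positive and depends only on $b$ modulo $e$.
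\item There is an absolute constant $C_1$ such that
\[ |g(b)-\gamma(b)|\le\min\{2,\ C_1e^2Q^{b/e-3}\}\,\gamma(b). \]
If $w>0$, then $g(b)\le\gamma(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows by adding $1$ to every $N_j$. For part 2, note that
\begin{equation}\label{gform}
g(b)=\frac1{(w)_\infty}\sum_{|N|=b}\omega(N)\,(w^{N_e+1};w)_\infty,
\end{equation}
since the last factor vanishes for $N_e<0$. As $|w|\le1/2$, this factor lies in $[0,3]$, it is at most $1$ if $w>0$, and it differs from $1$ by at most $2|w|^{N_e}$. So $|g(b)-\gamma(b)|\le2\gamma(b)$, and we may assume that $b/e\ge3$. Writing $t=t(N)=b/e-N_e$, it suffices to show that
\[ \sum_{|N|=b}\omega(N)|w|^{-t}\le\big(|w|^{-3}+12^4e^2\big)\sum_{|N|=b}\omega(N). \]

The terms with $t<3$ are accounted for by $|w|^{-3}$. If $t\ge3$, then $N_1-N_e\ge t\geq 3$. Form $N'$ by subtracting $1$ from the last entry equal to $N_1$ and adding $1$ to the first entry equal to $N_e$. This vector is still weakly decreasing. The exponent of $|w|$ drops by at least $2t-3$. At most four factors $(w)_k$ change, and each lies in $[1/4,3]$. Hence
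\[ \omega(N)|w|^{-t}\le12^4|w|^{t-3}\omega(N')\le12^4\omega(N'). \]
Each $N'$ arises from at most $e^2$ vectors $N$, which completes the proof.
\end{proof}

Next we consider products. Let $\kappa$ be $1$ or $1/2$, and let a set $R$ of size $m'$ be partitioned into blocks $\nu$, which we call orbits. If $\kappa=1/2$, we call the orbits of size one \emph{special} and assume that all other orbits have even size. If $\kappa=1$, no orbit is special. Suppose that each orbit has a function
\begin{equation}\label{model}
\hM_\nu(a)=Q^{(\kappa|\nu|a^2+\beta_\nu a)/e}\,\pi_\nu(a),\qquad a\in\Z,
\end{equation}
with $\pi_\nu\ge0$. For special $\nu$ we require that $|\beta_\nu|\le1$ and that $\pi_\nu$ has period $2e$. For other $\nu$ we require that $\beta_\nu=0$ and that $\pi_\nu$ has period $e$.

Fix an absolute constant $C_0$ with $(mq)^{C_0}\ge C_1m^2q^4+2$ for all $m$ and $q$, and put
\[ \epsilon(a)=\min\{2,\ (mq)^{C_0}Q^{\kappa a/e}\}. \]
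We say that $M$ is \emph{close to} $\hM_\nu$ if $|M(a)-\hM_\nu(a)|\le\epsilon(a)\hM_\nu(a)$ for all $a$. Note that $\epsilon(a)=2$ for $a<0$. Lemma \ref{local} provides two kinds of examples.

\begin{enumerate}
\item[(a)] If $\nu$ is not special and $w_\nu=\pm Q^{\kappa|\nu|}$, then $\gamma_{e,0}(a;w_\nu)$ has the form \eqref{model}, and $g_{e,0}(a;w_\nu)$ is close to it.
\item[(b)] Let $\nu$ be special and $j\in\{0,1,2\}$, and let $h_\ell$ and $\hh_\ell$ vanish at non-integers. Then $\hh_\ell((a-j)/2)$ has the form \eqref{model} with $\beta_\nu=\ell-e/2-j$, provided this lies in $[-1,1]$. The function $h_\ell((a-j)/2)$ is no larger, and the relative difference is at most $C_1m^2q^4Q^{\kappa a/e}$.
\end{enumerate}

For an integer vector $\ba=(a_\nu)$, put $|\ba|=\sum_\nu|\nu|a_\nu$ and $\hM(\ba)=\prod_\nu\hM_\nu(a_\nu)$. Define
\[ \Gamma(D)=\sum_{|\ba|=D}\hM(\ba),\qquad \beta=\sum_\nu\beta_\nu. \]
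If $|\ba|=D$, the numbers $y_\nu=a_\nu/e-D/m$ satisfy $\sum_\nu|\nu|y_\nu=0$, and so
\begin{equation}\label{centre}
q^{(\kappa D^2+\beta D)/m}\,\hM(\ba)=\prod_\nu Q^{\kappa e|\nu|y_\nu^2+\beta_\nu y_\nu}\,\pi_\nu(a_\nu).
\end{equation}
In particular $\Gamma(D)$ is finite, and we obtain the following periodicity. A shift of the same kind is used in \cite{BG}.

\begin{lemma}\label{period}
The quantity \eqref{centre} is unchanged when every $a_\nu$ is increased by $e/\kappa$ and $D$ by $m/\kappa$. Hence $q^{(\kappa D^2+\beta D)/m}\Gamma(D)$ depends only on $D$ modulo $m/\kappa$. \qed
\end{lemma}

Proposition \ref{global} is our main estimate.

\begin{prop}\label{global}
There is an absolute constant $C$ with the following property. Let $\eta$ be as in \eqref{eta}, and assume that $\eta\le1$. For each $\ba$ with $|\ba|=D$, let $M(\ba)$ be a product $\prod_\nu M_\nu(a_\nu)$ with $M_\nu$ close to $\hM_\nu$, or an average of such products. The functions $M_\nu$ may depend on $\ba$. Then
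\[ \sum_{|\ba|=D}|M(\ba)-\hM(\ba)|\le\eta\,\Gamma(D). \]
\end{prop}

\begin{proof}
Put $\tM(\ba)=\hM(\ba)\prod_\nu(1+\epsilon(a_\nu))$ and $\widetilde\Gamma=\sum_{|\ba|=D}\tM(\ba)$. Then
\begin{equation}\label{major}
|M(\ba)-\hM(\ba)|\le\tM(\ba)-\hM(\ba)\le(mq)^{C_0}Q^{\kappa D/m}\,\tM(\ba)\sum_\nu q^{-\kappa y_\nu}.
\end{equation}
We claim that for each orbit $\nu$,
\begin{equation}\label{moment}
\sum_{|\ba|=D}\tM(\ba)\,q^{-\kappa y_\nu}\le10m'q^{\kappa(m'/2+3)}\,\widetilde\Gamma.
\end{equation}

Write $t=-y_\nu$. The terms with $t<m'/2+3$ contribute at most $q^{\kappa(m'/2+3)}\widetilde\Gamma$. Suppose that $t\ge m'/2+3$, and choose an orbit $\mu$ with $y_\mu>0$. Let $k=2$ if $\nu$ and $\mu$ are both special, and $k=1$ otherwise. Form $\ba'$ by adding $ek|\mu|$ to $a_\nu$ and subtracting $ek|\nu|$ from $a_\mu$. This changes neither $|\ba|$ nor the periodic factors. By \eqref{centre}, $\hM(\ba)=q^{\Theta}\hM(\ba')$, where
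\[ \Theta=\kappa ek|\nu||\mu|\big(2y_\nu-2y_\mu+k|\nu|+k|\mu|\big)+k\big(\beta_\nu|\mu|-\beta_\mu|\nu|\big). \]
Here $k|\nu|+k|\mu|\le m'+2$, and the last term is at most $4\kappa ek|\nu||\mu|$. Since $m'+6-2t\le0$, it follows that $\Theta\le\kappa(m'+6-2t)$. Only two of the factors $1+\epsilon$ change, and each lies in $[1,3]$. Thus
\[ \tM(\ba)\,q^{\kappa t}\le9q^{\kappa(m'+6-t)}\tM(\ba')\le9q^{\kappa(m'/2+3)}\tM(\ba'). \]
The vector $\ba$ is determined by $\ba'$ and $\mu$, so \eqref{moment} follows.

By \eqref{major} and \eqref{moment}, $\widetilde\Gamma-\Gamma(D)\le\frac{\eta}{2}\widetilde\Gamma$ if $C$ is large enough. As $\eta\le1$, this gives $\widetilde\Gamma\le2\Gamma(D)$, and hence $\widetilde\Gamma-\Gamma(D)\le\eta\Gamma(D)$.
\end{proof}

\section{General linear and unitary groups}\label{GL}

In this section $G$ is $GL(n,q)$ or $U(n,q)$, so that $D=n$, $d=n^2$ and $\kappa=1$. With the projective groups in mind, we count solutions of $x^m=c$, where $c$ is a scalar in $G$. Here and in later sections, $R$ is the set of the $m'$ solutions of $\zeta^m=c$ in $\overline{\mathbb{F}}_q$. We write $\Gamma_c$ for $\Gamma$ when $c$ needs to be shown, and otherwise take $c=1$.

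For $GL$, partition $R$ into orbits of $\zeta\mapsto\zeta^q$, and put $w_\nu=Q^{|\nu|}$ and $K=(Q)_\infty$. For $U$, use orbits of $\zeta\mapsto\zeta^{-q}$, and put $w_\nu=(-Q)^{|\nu|}$ and $K=(-Q;-Q)_\infty$. In both cases $|G|=Kq^d(1+O(Q^n))$. We take $\hM_\nu(a)=\gamma_{e,0}(a;w_\nu)$.

We say that a solution $x$ has \emph{multiplicities} $\ba$ if each $\zeta\in\nu$ is a root of multiplicity $a_\nu$ of its characteristic polynomial. The following count is standard. For the facts on conjugacy classes used in it and in its later analogues, see \cite{W}.

\begin{lemma}\label{GLcount}
If $|\ba|=n$, the number of $x\in G$ with $x^m=c$ and multiplicities $\ba$ is $|G|\prod_\nu g_{e,0}(a_\nu;w_\nu)$.
\end{lemma}

\begin{proof}
Let $x=su$ be the Jordan decomposition. Then $x^m=c$ if and only if the eigenvalues of $s$ lie in $R$ and $(u-1)^e=0$. For each nonnegative $\ba$ there is one class of such $s$. Its centralizer is the product of groups $G_\nu$, where $G_\nu$ is $GL(a_\nu,1/w_\nu)$ if $w_\nu>0$ and $U(a_\nu,-1/w_\nu)$ if $w_\nu<0$. So the required number is $|G|$ times the product over $\nu$ of the proportion of $u\in G_\nu$ with $(u-1)^e=0$. The unipotent elements of Jordan type $\lambda$ form a proportion $|w_\nu|^{\sum(\lambda_j')^2}/\prod_i(w_\nu)_{m_i}$ of $G_\nu$. Sum over $\lambda$ with parts at most $e$, and set $N_j=\lambda_j'$.
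\end{proof}

Below, $[z^n]$ denotes the coefficient of $z^n$ in a Laurent series.

\begin{theorem}\label{GLmain}
Theorem \ref{main} holds for $GL(n,q)$ and $U(n,q)$, with
\[ L=Kq^{n^2/m}\,[z^n]\prod_\nu\chi_{e,0}(z^{|\nu|};w_\nu). \]
\end{theorem}

\begin{proof}
The coefficient is $\Gamma(n)$, which is positive because $\{1\}$ is an orbit. By Lemma \ref{period}, $L$ depends only on $n$ modulo $m$. Lemma \ref{GLcount} and Proposition \ref{global} give $i_m(G)=|G|\Gamma(n)(1+O(\eta))$. Since $Q^n\le\eta$ and $Kq^d\Gamma(n)=Lq^E$, the theorem follows.
\end{proof}

{\it Remarks:}
\begin{enumerate}
\item If $m=3$, $q\equiv2\pmod3$ and $3\mid n$, then for $GL$,
\[ L=\frac{\sum_{k\in\Z}Q^{6k^2}}{(Q^2)_\infty}=\prod_{i\ge1}\frac{(1+q^{6-12i})^2(1-q^{-12i})}{1-q^{-2i}}. \]
For $q=2$ this is $1.4977\ldots$.
\item If $m$ is a power of $p$, let $\mathsf{C}$ be the Cartan matrix of type $A_{m-1}$. Setting $k_j=N_j-N_{j+1}$ shows that for $GL$,
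\[ L=\sum_{\substack{k_1,\dots,k_{m-1}\ge0\\ \sum jk_j\equiv n \ (\mathrm{mod}\ m)}}\frac{Q^{k\mathsf{C}^{-1}k^{\top}}}{(Q)_{k_1}\cdots(Q)_{k_{m-1}}}. \]
For $m=2$ this is $\frac12[(-Q^{1/2};Q)_\infty+(-1)^n(Q^{1/2};Q)_\infty]$, in agreement with \cite{FGS}.
\end{enumerate}

Next we show that the rate and the range in Theorem \ref{GLmain} cannot be substantially improved.

\begin{prop}\label{sharp}
Let $G=GL(n,q)$.
\begin{enumerate}
\item For fixed $m\ge2$ and $q$, and large $n$, the number $1-i_m(G)/(Lq^E)$ lies between two positive constant multiples of $q^{-n/m}$.
\item Let $m\ge5$ be prime, let $q$ be a primitive root modulo $m$, and let $n=(m-1)(m-3)/2-1$. Then $n/m-m'/2>-2$, but $i_m(G)/(Lq^E)=O(q^{1-m})$.
\end{enumerate}
\end{prop}

\begin{proof}
For part 1 only the lower bound remains. All $w_\nu$ are positive, so $g\le\gamma$ for every orbit. Since $N_e\le a/e$, equation \eqref{gform} gives
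\[ g_{e,0}(a;Q)\le(1-Q^{a/e+1})\gamma_{e,0}(a;Q)\qquad(a\ge0). \]
Consider the vector $\ba$ with $|\ba|=n$ and $a_\nu=e\lfloor n/m\rfloor$ for all $\nu\ne\{1\}$. It has $a_{\{1\}}/e=n/m+O(1)$. By Lemma \ref{period}, $\hM(\ba)/\Gamma(n)$ is positive and periodic in $n$. So $1-i_m(G)/(|G|\Gamma(n))$ is at least a positive constant times $q^{-n/m}$. The error $O(Q^n)$ in $|G|$ is of smaller order.

In part 2 there are two orbits, of sizes $1$ and $m-1$, so $\ba=(n-(m-1)b,\,b)$ with $b\in\Z$. Up to a factor independent of $b$, $\hM(\ba)$ is $Q^{m(m-1)(b-n/m)^2}$. The value $b_0=(m-3)/2$ occurs in $\Gamma(n)$, and $b_0-n/m=(m-1)/(2m)$. But $n-(m-1)b_0=-1$, so only $b\le b_0-1$ contribute to $i_m(G)$. The sum of $\hM(\ba)$ over these $b$ is at most an absolute constant times the term with $b=b_0-1$. That term is $Q^{m-1}$ times the term with $b=b_0$.
\end{proof}

By Dirichlet's theorem, every prime $m$ has prime primitive roots $q$. We turn to the quasisimple groups.

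\begin{theorem}\label{SL}
Fix $m$ and $q$, and let $H$ be $SL(n,q)/Z$ or $SU(n,q)/Z$. Let $\Gamma'_c(n)$ be the part of $\Gamma_c(n)$ coming from those $\ba$ with $\prod_\nu\prod_{\zeta\in\nu}\zeta^{a_\nu}=1$. Then Theorem \ref{simple} holds with
\[ L'=\frac{Kq^{n^2/m}}{|Z|}\sum_{c\in Z}\Gamma'_c(n). \]
\end{theorem}

\begin{proof}
The number $|Z|\,i_m(H)$ counts the $x\in G$ with $\det x=1$ and $x^m\in Z$. The condition on $\ba$ says that $\det x=1$. So the estimate follows from Lemma \ref{GLcount} and Proposition \ref{global}, as $\Gamma_c(n)=O(Q^{n^2/m})$ by Lemma \ref{period}. Since $\prod_{\zeta\in R}\zeta^e=\pm c$, the condition is preserved when $e(q^2-1)$ is added to every $a_\nu$. Thus $L'$ has period $m(q^2-1)$ in $n$. It is positive because of the term with $c=1$ in which $a_{\{1\}}=n$ and all other $a_\nu$ vanish.
\end{proof}

\section{Symplectic groups}\label{Sp}

Now let $G=Sp(2n,q)$, so that $D=2n$, $d=D(D+1)/2$ and $\kappa=1/2$. Put $K=(Q^2)_\infty$. Then $|G|=Kq^d(1+O(Q^n))$.

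For $c=\pm1$, partition $R$ into orbits under $\zeta\mapsto\zeta^q$ and $\zeta\mapsto\zeta^{-1}$. The special orbits are $\{1\}$ and $\{-1\}$, when they occur. For any other orbit $\nu$, put $w_\nu=-Q^{|\nu|/2}$ if its elements are Galois conjugate to their inverses, and $w_\nu=Q^{|\nu|/2}$ if not. For these orbits take $M_\nu(a)=g_{e,0}(a;w_\nu)$ and $\hM_\nu(a)=\gamma_{e,0}(a;w_\nu)$. Let $r$ be the number of special orbits for $c=1$. Thus $r=2$ if $m$ is even and $q$ is odd, and $r=1$ otherwise.

We use the following result, which follows from \cite{W} for odd $q$ and is proved in \cite{FG} for even $q$: \emph{the proportion of elements of $Sp(|\lambda|,q)$ that are unipotent of Jordan type $\lambda$ is $A(\lambda)$.} For special $\nu$ we accordingly take
\[ M_\nu(a)=h_{\lceil e/2\rceil}(a/2),\qquad \hM_\nu(a)=\hh_{\lceil e/2\rceil}(a/2). \]

\begin{lemma}\label{Spcount}
If $|\ba|=2n$, the number of $x\in G$ with $x^m=c$ and multiplicities $\ba$ is $|G|\prod_\nu M_\nu(a_\nu)$.
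\end{lemma}

\begin{proof}
There is one semisimple class for each nonnegative $\ba$ whose special entries are even. Its centralizer has a factor $Sp(a_\nu,q)$ for each special orbit. For each other orbit it has a factor $GL(a_\nu,1/w_\nu)$ or $U(a_\nu,-1/w_\nu)$, according to the sign of $w_\nu$. Now argue as in Lemma \ref{GLcount}, using part 1 of Theorem \ref{sums} for the symplectic factors.
\end{proof}

\begin{theorem}\label{Spmain}
Theorem \ref{main} holds for $Sp(2n,q)$, with
\[ L=Kq^{d-E}\,[z^{D}]\ \chi_{e,\lceil e/2\rceil}(qz^2;Q^2)^r\prod_{\nu\text{ not special}}\chi_{e,0}(z^{|\nu|};w_\nu). \]
\end{theorem}

\begin{proof}
The coefficient is $\Gamma(D)$, which is positive. By examples (a) and (b) of Section \ref{Estimates}, each $M_\nu$ is close to $\hM_\nu$. So Lemma \ref{Spcount} and Proposition \ref{global} give $i_m(G)=Kq^d\Gamma(D)(1+O(\eta))$. A special orbit has $\beta_\nu=1/2$ if $e$ is odd and $\beta_\nu=0$ if $e$ is even. In every case $\beta=(1-\sigma)/2$, and so $d-E=(\kappa D^2+\beta D)/m$. By Lemma \ref{period}, $L$ depends only on $n$ modulo $m$.
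\end{proof}

{\it Remark:} For $m=2$ and $q$ even, setting $k=N_1-N_2$ gives
\[ L=\sum_{k\equiv n\ (\mathrm{mod}\ 2)}\frac{Q^{k(k-1)}}{(Q^2)_k}=(-Q^2;Q^2)_\infty, \]
as found in \cite{FGS}.

The group $G$ has trivial center for even $q$, so the next theorem completes the symplectic case of Theorem \ref{simple}.

\begin{theorem}\label{PSp}
Fix $m$ and an odd $q$, and let $H=PSp(2n,q)$. If $m$ is odd, then $i_m(H)=i_m(G)$. If $m$ is even, let $k_0$ be the greatest common divisor of the orbit sizes for $c=-1$. If $k_0\nmid2n$, then $i_m(H)=i_m(G)/2$. If $k_0\mid2n$, then
\[ i_m(H)=q^{E+2n/m}\big(L'+O(q^{-n/m})\big),\qquad L'=\tfrac12Kq^{2n^2/m}\,\Gamma_{-1}(2n)>0. \]
Both $L'$ and the condition $k_0\mid 2n$ depend only on $n$ modulo $m$.
\end{theorem}

\begin{proof}
The number $2i_m(H)$ counts solutions of $x^m=\pm1$ in $G$. For odd $m$, the map $x\mapsto-x$ interchanges the two equations. For even $m$ and $c=-1$ there is no special orbit, so $\beta=0$. Vectors with $|\ba|=2n$ exist exactly when $k_0\mid2n$, and then $\Gamma_{-1}(2n)>0$. In that case Lemma \ref{Spcount} and Proposition \ref{global} show that $x^m=-1$ has $Kq^d\Gamma_{-1}(2n)(1+O(q^{-n/m}))$ solutions. Here $d-2n^2/m=E+2n/m$, so the $O(q^E)$ solutions of $x^m=1$ are absorbed in the error term. The last assertion follows from Lemma \ref{period} and the fact that $k_0\mid m'$.
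\end{proof}

\section{Orthogonal groups}\label{O}

Finally, let $G$ be a full orthogonal group on a space $V$ of dimension $D$, with $D$ even if $q$ is even. Then $d=D(D-1)/2$, $\kappa=1/2$ and $|G|=2Kq^d(1+O(Q^n))$, where $K=(Q^2)_\infty$. The orbits, the number $r$, and the functions attached to non-special orbits are those of Section \ref{Sp}.

A nondegenerate quadratic space is determined by its dimension and a sign $\delta$, which is multiplicative in orthogonal sums. We take $\delta$ to be the quadratic character of the determinant if $q$ is odd, and the Witt type if $q$ is even. Let $P^\delta(\lambda)$ be the proportion of unipotent elements of Jordan type $\lambda$ in the orthogonal group of dimension $|\lambda|$ and sign $\delta$. It is $0$ if there is no such space, as for dimension $0$ and $\delta=-$.

For even $q$, the following formulas are due to Fulman, Saxl and Tiep (\cite{FST}, Section 4). For odd $q$ they are a consequence of \cite{W}.

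\begin{prop}\label{Ounip}
\begin{enumerate}
\item The sum $P^+(\lambda)+P^-(\lambda)$ equals $B(\lambda)$ if $q$ is odd, and $q^{\lambda_1'}A(\lambda)$ if $q$ is even.
\item If every $m_i$ is even, then
\[ |P^+(\lambda)-P^-(\lambda)|=\frac{Q^{\sum_j(\lambda_j')^2/2}}{\prod_i(Q^2)_{m_i/2}}. \]
Otherwise $P^+(\lambda)=P^-(\lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof for odd $q$]
Unipotent classes of type $\lambda$ exist when $m_i$ is even for all even $i$. Taking both signs together, they correspond to choices of a quadratic space of dimension $m_i$ and sign $\delta_i$ for each odd $i$. The sign of the whole space is $\prod\delta_i$ times a sign depending only on $\lambda$. The centralizer has order
\[ q^t\prod_{i\text{ odd}}|O^{\delta_i}(m_i,q)|\prod_{i\text{ even}}|Sp(m_i,q)|, \]
where $t$ is such that its total dimension is $(\sum(\lambda_j')^2-o(\lambda))/2$. For the two orthogonal groups of dimension $k$, the reciprocals of the orders have sum $Q^{\binom k2}/(Q^2)_{\lfloor k/2\rfloor}$. Their difference is $\pm Q^{k/2}$ times this sum if $k$ is even, and $0$ if $k$ is odd. Both formulas follow.
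\end{proof}

Let $P^\delta(a)$ be the sum of $P^\delta(\lambda)$ over the partitions of $a$ with parts at most $e$. For special $\nu$, define
\[ \hM_\nu(a)=\begin{cases}
\hh_{(e-1)/2}(a/2)+\hh_{(e+1)/2}((a-1)/2) & \text{if $q$ is odd,}\\
\hh_0(a/2) & \text{if $q$ is even and $e=1$,}\\
\hh_{e/2-1}(a/2)+\hh_{e/2+1}(a/2-1) & \text{if $e$ is even.}
\end{cases} \]
By example (b) of Section \ref{Estimates}, this has the form \eqref{model}, with $\beta_\nu=-1/2$ for odd $e$ and $\beta_\nu=-1$ for even $e$.

\begin{lemma}\label{Oclose}
For each sign $\delta$, the function $2P^\delta(a)$ is close to $\hM_\nu(a)$.
\end{lemma}

\begin{proof}
By Proposition \ref{Ounip} and Theorem \ref{sums}, $P^+(a)+P^-(a)$ is obtained from $\hM_\nu(a)$ by replacing $\hh$ with $h$. (For $q$ even and $e=1$, use that $q^{\lambda_1'}A(\lambda)=B(\lambda)$ when $\lambda=(1^{2b})$.) So $0\le2P^\delta(a)\le2\hM_\nu(a)$. By example (b) and the choice of $C_0$, it remains to show that
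\[ |P^+(a)-P^-(a)|\le Q^{\kappa a/e}\hM_\nu(a). \]
The left side vanishes unless $a=2b\ge0$. In that case it is at most $g_{e,0}(b;Q^2)$, by part 2 of Proposition \ref{Ounip} with $\lambda_j'=2N_j$. The first term of $\hM_\nu(2b)$ is $\hh_\ell(b)$ for some $\ell\le(e-1)/2$. The last $\ell$ entries of a decreasing vector with sum $b$ add up to at most $\ell b/e$. Hence
\[ \hh_\ell(b)\ge q^{b-2\ell b/e}\gamma_{e,0}(b;Q^2)\ge q^{b/e}g_{e,0}(b;Q^2), \]
as required.
\end{proof}

Write $\chi_\ell=\chi_{e,\ell}(qz^2;Q^2)$. In the three cases above, the series $\Psi(z)=\sum_a\hM_\nu(a)z^a$ equals
\[ \chi_{(e-1)/2}+z\chi_{(e+1)/2},\qquad \chi_0,\qquad \chi_{e/2-1}+z^2\chi_{e/2+1} \]
respectively. The next theorem completes the proof of Theorem \ref{main}.

\begin{theorem}\label{Omain}
Theorem \ref{main} holds for $O^{\pm}(2n,q)$ and $O(2n+1,q)$, with
\[ L=Kq^{d-E}\,[z^D]\ \Psi(z)^r\prod_{\nu\text{ not special}}\chi_{e,0}(z^{|\nu|};w_\nu). \]
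\end{theorem}

\begin{proof}
A semisimple element $s$ with multiplicities $\ba$ splits $V$ into an orthogonal sum of subspaces $V_\nu$. For non-special $\nu$, the pair $(V_\nu,s|_{V_\nu})$ is determined up to isometry by $a_\nu$, and has the same centralizer as in Lemma \ref{Spcount}. For special $\nu$, it is determined by $a_\nu$ and the sign $\delta_\nu$ of $V_\nu$, and its centralizer is $O(V_\nu)$. The product of the $r$ signs $\delta_\nu$ is prescribed by $V$ and $\ba$, which leaves $2^{r-1}$ choices.

Put $M_\nu=2P^{\delta_\nu}$ for special $\nu$. Arguing as in Lemma \ref{GLcount}, each choice of signs contributes
\begin{equation}\label{Ocount}
2^{-r}|G|\prod_\nu M_\nu(a_\nu)
\end{equation}
solutions of $x^m=1$. So the number of solutions with multiplicities $\ba$ is $|G|/2$ times an average of such products. Lemma \ref{Oclose} and Proposition \ref{global} now give $i_m(G)=Kq^d\Gamma(D)(1+O(\eta))$, and $\Gamma(D)>0$ is the coefficient in the statement. In every case $\beta=-(1+\sigma)/2$, and so $d-E=(\kappa D^2+\beta D)/m$. By Lemma \ref{period}, $L$ depends only on $n$ modulo $m$ within each family.
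\end{proof}

Our last result completes the proof of Theorem \ref{simple}.

\begin{theorem}\label{Spin}
Fix $m$ and $q$. Let $H$ be the quotient of the spin group of $V$ by a central subgroup $Z$.
\begin{enumerate}
\item If $m$ is odd, then $i_m(H)=i_m(G)$.
\item If $m$ and $q$ are even, then $H=\Omega(V)$, and Theorem \ref{Omain} holds for $H$ with $\Psi=\chi_{e/2-1}$.
\item If $m$ is even and $q$ is odd, then Theorem \ref{simple} holds with
\[ L'=\frac{Kq^{d-E}}{|Z|}\sum\hM(\ba). \]
The sum is over those $\ba$ with $|\ba|=D$ and $a_{\{-1\}}$ even. If $Z$ does not contain the kernel of the map to $\Omega(V)$, it is further restricted by
\begin{equation}\label{mod4}
\sum_{\nu}|\{\zeta\in\nu:\zeta^{m/2}=-1\}|\,a_\nu\equiv0\pmod4.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 holds because $G/\Omega(V)$ and the center of the spin group are $2$-groups.

For part 2, an element $x\in G$ lies in $\Omega(V)$ exactly when $\dim\ker(x-1)$ is even (see Section 2 of \cite{TV}). So we restrict $P^\delta(a)$ to partitions with $\lambda_1'$ even. By part 3 of Theorem \ref{sums}, this removes the second term of $\hM_{\{1\}}$. The proof of Lemma \ref{Oclose} bounded $|P^+-P^-|$ using only the first term, so it and the proof of Theorem \ref{Omain} apply unchanged.

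For part 3, let $x=su\in G$ satisfy $x^m=1$ and have multiplicities $\ba$. Then $\det x=1$ exactly when $a_{\{-1\}}$ is even, which we now assume. Since $u$ has odd order, $x$ and $s$ have the same spinor norm. This is the product of the spinor norms of the restrictions $s|_{V_\nu}$. The factor for $\nu\ne\{-1\}$ is determined by $a_\nu$, and the factor for $\nu=\{-1\}$ is the determinant of the form on $V_\nu$, modulo squares. So exactly one of the two choices of signs in \eqref{Ocount} gives elements of $\Omega(V)$. Hence $\Omega(V)$ contains $\frac14|G|\prod_\nu M_\nu(a_\nu)$ solutions with multiplicities $\ba$, for that choice of signs.

Each such $x$ has two lifts $\tilde x$ to the spin group, and they have the same $m$th power. The element $x^{m/2}$ has square $1$, and the dimension $k$ of its $(-1)$-eigenspace is the left side of \eqref{mod4}. In the Clifford algebra, $\tilde x^{m/2}$ is a scalar multiple of a product of $k$ pairwise orthogonal vectors, and it has norm $1$. So $\tilde x^m=(-1)^{k(k-1)/2}$. As $k$ is even, $\tilde x^m=1$ exactly when \eqref{mod4} holds.

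Now $|Z|\,i_m(H)$ counts the $\tilde x$ with $\tilde x^m\in Z$, and the image $x$ of such an element satisfies $x^m=\pm1$. By the last two paragraphs and Proposition \ref{global}, those with $x^m=1$ number
\[ 2\cdot\tfrac14|G|\Big(\sum\hM(\ba)+O\big(q^{-n/m}\Gamma(D)\big)\Big)=q^E\big(|Z|L'+O(q^{-n/m})\big). \]
For $x^m=-1$ there are no special orbits, and there is at most one semisimple class for each $\ba$. By Proposition \ref{global} and Lemma \ref{period}, the number of such $x$ is
\[ O\big(q^d\Gamma_{-1}(D)\big)=O\big(q^{d-D^2/(2m)}\big)=O\big(q^{E-D/m}\big), \]
which is absorbed in the error term.

Adding $4e$ to every $a_\nu$ preserves both conditions on $\ba$, so $L'$ has period $2m$ in $n$. It is positive because of the term in which $a_{\{1\}}=D$ and all other $a_\nu$ vanish.
\end{proof}

{\it Remarks:}
\begin{enumerate}
\item Let $m=2$, $q$ be odd and $Z=1$. Then $\hM_{\{\pm1\}}(a)=Q^{\binom a2}/K$, so part 3 gives
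\[ i_2(Spin(D,q))\sim\frac1{(Q^2)_\infty}\sum_{k\in\Z}q^{4k(D-4k)}. \]
Jacobi's triple product identity turns this into \eqref{spin2}.
\item For fixed $m$ and $q$, a proper divisor of $m$ gives an exponent $E$ with a smaller quadratic term. So the limits in Theorems \ref{main} and \ref{simple} also hold for the number of elements of order exactly $m$.
\end{enumerate}

\end{document}
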